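\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Alc}{\A_{\mathrm{lc}}}
\newcommand{\clc}{\chi_{\mathrm{lc}}}
\newcommand{\tbar}{\bar\vartheta}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{Graphs of Girth Six Have\\ Locally Commuting 3-Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

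\begin{abstract}
We show that every graph of girth at least six has locally commuting chromatic number at most~$3$, over any field. It follows that the Lov\'asz sandwich theorem fails for this parameter, which answers a question of Helton, Meyer, Paulsen and Satriano. The failure can be by a polynomial factor, and it occurs for almost all $d$-regular graphs when $d\ge 15$. We also show that five colours suffice at girth five, while in characteristic~$2$ the parameter is unbounded on triangle-free graphs.
\end{abstract}

\section{Introduction}

A proper $k$-colouring of a graph $G=(V,E)$ can be recorded by numbers $e_{v,i}\in\{0,1\}$, where $e_{v,i}=1$ means that $v$ has colour~$i$. These numbers satisfy
\begin{equation}\label{eq:colouring}
e_{v,i}e_{v,j}=\delta_{ij}e_{v,i},\qquad \sum_{i=1}^k e_{v,i}=1,\qquad e_{u,i}e_{v,i}=0\quad(uv\in E).
\end{equation}
The same equations make sense for linear operators, and each class of operators gives a relaxation of the chromatic number. Orthogonal projections on a finite-dimensional Hilbert space give the quantum chromatic number $\chi_q$~\cite{CMNSW07}, and those on an arbitrary Hilbert space give $\chi_{C^*}$~\cite{OP16}. Write $\tbar(G)$ for the Lov\'asz theta function of the complement of~$G$. The sandwich theorem $\omega\le\tbar\le\chi$~\cite{Lovasz79} extends to these relaxations~\cite{OP16}:
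\begin{equation}\label{eq:sandwich}
\omega(G)\le\tbar(G)\le\chi_{C^*}(G)\le\chi_q(G)\le\chi(G).
\end{equation}

Without an inner product the relaxation collapses. Helton, Meyer, Paulsen and Satriano~\cite{HMPS19} proved that, for every graph, \eqref{eq:colouring} has a solution with $k=4$ in some nonzero complex algebra. They therefore added the requirement that the operators of adjacent vertices commute. The least $k$ for which a solution then exists is the \emph{locally commuting chromatic number} $\clc(G)$. It lies between $\omega(G)$ and $\chi(G)$, and they asked whether it satisfies the sandwich theorem (Problem~7.5 in the arXiv version of~\cite{HMPS19}). That is, does $\tbar(G)\le\clc(G)$ hold for all graphs?

\subsection{Previous Work}

For three colours, commutation along edges already follows from~\eqref{eq:colouring}~\cite{HMPS19}. Building on reductions of Ji~\cite{Ji13}, Harris~\cite{Harris23} encoded arbitrary synchronous games as $3$-colouring games. In this way he found a graph with $\clc=3$ whose hereditary chromatic number, and hence also $\chi_{C^*}$, is at least~$4$. This is the closest earlier result. It does not answer the question, since a lower bound on $\chi_{C^*}$ gives no lower bound on~$\tbar$. We know of no earlier family on which $\chi_{C^*}/\clc$ is unbounded. Paddock and Slofstra~\cite{PS23} compared algebraic and $C^*$-satisfiability for Boolean constraint systems, and He~\cite{He24} studied the algebraic and locally commuting clique numbers.

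Large girth is known to produce operator solutions for \emph{linear} systems. Slofstra and Zhang~\cite{SZ24} used small cancellation theory to solve the incidence systems of graphs with suitable girth and minimum degree. Their solutions are unitary operators on a Hilbert space, and by~\eqref{eq:sandwich} a Hilbert space solution cannot go below~$\tbar$.

If all the variables commute, then~\eqref{eq:colouring} is solvable only when $G$ is $k$-colourable, but this can be hard to certify. Romero and Tun\c{c}el~\cite{RT22} proved degree lower bounds for Nullstellensatz certificates on graphs of large girth. Conneryd, de~Rezende, Nordstr\"om, Pang and Risse~\cite{CdRNPR23} proved linear degree lower bounds for polynomial calculus on sparse random graphs.

\subsection{Our Contribution}

We write $\clc^\F$ for the same parameter with algebras over a field~$\F$, so that $\clc=\clc^{\mathbb C}$. Our main result determines the girths at which this parameter is bounded over all fields.

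\begin{theorem}\label{thm:girth}
Let $\F$ be a field.
\begin{enumerate}
\item Every graph $G$ of girth at least $6$ has $\clc^\F(G)\le3$.
\item Every graph $G$ of girth at least $5$ has $\clc^\F(G)\le5$.
\item If $\F$ has characteristic $2$, then $\clc^\F$ is unbounded on triangle-free graphs.
\end{enumerate}
\end{theorem}

The first part needs no assumption on degrees or on the chromatic number, and it tolerates short cycles that are far apart. This gives a negative answer to the question above.

\begin{theorem}\label{thm:theta}
There is a constant $c>0$ and an infinite family of graphs with $\clc(G)=3$ and $\tbar(G)\ge|V(G)|^c$. Moreover, for every fixed $d\ge15$, a random $d$-regular graph satisfies $\clc(G)=3<\tbar(G)$ asymptotically almost surely.
\end{theorem}

By~\eqref{eq:sandwich}, the same family separates $\clc$ polynomially from $\chi_{C^*}$, $\chi_q$ and~$\chi$. The proof is not specific to complete target graphs. If $H$ contains a cycle of length $2\ell+1$, then every graph of girth at least $4\ell+2$ has a locally commuting homomorphism to~$H$ (Corollary~\ref{cor:cycles}).

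\subsection{Discussion of Proof Techniques}

We construct an infinite-dimensional representation one layer at a time. At each stage we have a finite-dimensional space $W$ on which the operators are only partly defined. To define them on all of $W$ we adjoin new vectors, subject only to the relations that the existing ones force. Free extensions of this kind are familiar from projective planes~\cite{Hall43} and from coproducts of rings~\cite{Bergman74}. The danger is that the forced relations make an old vector equal to zero.

We reduce this danger to one linear condition for each edge~$yz$. When the neighbourhood of $yz$ is a tree, $W$ has a basis that splits the condition into independent parts. Each basis vector behaves like a classical partial colouring in which at most one vertex or one edge has been coloured. Its part of the condition says that the remaining colourings of $yz$ can be transformed into each other by recolouring one end at a time. For three colours they form a single edge, a path or a hexagon, so the condition holds.

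The commutative lower bounds in~\cite{RT22,CdRNPR23} also extend colourings through tree-like neighbourhoods. There the relevant vertex set grows with the degree of a monomial, and the argument ends when that set becomes too large. In our construction every new vector belongs to one vertex or one edge, no matter which vector it came from. Each layer therefore has the same form as the previous one, and a fixed girth suffices for all of them.

\subsection{Outline of This Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:framework} describes the construction by layers, and Section~\ref{sec:basis} finds the basis attached to a tree. Section~\ref{sec:main} proves the first part of Theorem~\ref{thm:girth} and Theorem~\ref{thm:theta}. Section~\ref{sec:small} treats girth five and girth four, and Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

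We fix a field $\F$. Graphs are finite and simple, and forests have infinite girth. We write $\Gamma(v)$ for the set of neighbours of~$v$, $\Gamma[v]=\Gamma(v)\cup\{v\}$ and $[k]=\{1,\dots,k\}$.

\subsection{Colouring Algebras}

It is convenient to let the colours and constraints vary across the graph.

\begin{definition}[Network]
A \emph{network} $\Net$ on $G=(V,E)$ consists of a finite nonempty set $L_v$ of colours for each vertex and a relation $R_{uv}\subseteq L_u\times L_v$ for each edge, where $R_{vu}$ is the transpose of~$R_{uv}$. Every colour in $L_u$ and in $L_v$ must occur in some pair of~$R_{uv}$. The algebra $\A(\Net)$ is the unital $\F$-algebra with generators $e_{v,a}$, for $v\in V$ and $a\in L_v$, and relations
\begin{align*}
e_{v,a}e_{v,b}&=\delta_{ab}e_{v,a},\quad\textstyle\sum_a e_{v,a}=1 && (v\in V),\\
e_{u,a}e_{v,b}&=e_{v,b}e_{u,a} && (uv\in E),\\
e_{u,a}e_{v,b}&=0 && (uv\in E,\ (a,b)\notin R_{uv}).
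\end{align*}
\end{definition}

For graphs $G$ and $H$, let $\Alc(G,H)$ have this presentation with $L_v=V(H)$ and with $R_{uv}$ the adjacency relation of~$H$. Then $\clc^\F(G)$ is the least $k$ with $\Alc(G,K_k)\ne0$. Over $\mathbb C$ this is the definition in~\cite{HMPS19}, where the algebra also carries the involution that fixes the generators. The involution adds no relations.

Two simple facts will be useful. First, with two colours we have $e_{u,1}=e_{v,2}$ on every edge, so $\clc^\F(G)\ge3$ if $G$ has an odd cycle. Second, $\Alc(K_k,G)$ is commutative. If it is nonzero, then it maps onto a field, and $G$ contains~$K_k$. Thus the locally commuting clique number equals~$\omega(G)$, and the other half of the sandwich theorem does hold.

For a path $P$ from $v$ to $y$, possibly of length zero, and a colour $b\in L_v$, let $r_P(b)\subseteq L_y$ be the set of colours that $y$ takes in those colourings of $P$ that respect the relations and give $v$ the colour~$b$. This set is never empty.

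\begin{definition}\label{def:mixing}
Let $\rho\ge1$. A network is \emph{$\rho$-mixing} if $r_P(b)=L_y$ whenever $P$ is a path of length $\rho$ ending in~$y$. It is \emph{connected} if the following holds for every edge $yz$ and every set $S\subseteq L_y$ that equals either $L_y$ or some $r_P(b)$ with $P$ ending in~$y$: the pairs of $R_{yz}$ whose first entry lies in $S$ are the edges of a connected bipartite graph.
\end{definition}

In particular, a network is connected if, on each edge $yz$, any two colours of $L_y$ are related to a common colour of~$L_z$.

\subsection{Linear Algebra Background}

For a vertex $v$, a \emph{$v$-space} is a vector space with a decomposition $X=\bigoplus_{a\in L_v}X[v=a]$. For an edge $e=uv$, an \emph{$e$-space} is a vector space with a decomposition $X=\bigoplus_{(a,b)\in R_{uv}}X[u=a,v=b]$. Grouping the summands makes an $e$-space into a $u$-space and a $v$-space. A \emph{$v$-subspace} of $X$ is a $v$-space $Y$ with $Y[v=a]\subseteq X[v=a]$ for all~$a$, and $e$-subspaces are defined in the same way. Every $v$-subspace has a complement that is a $v$-subspace. We call it a \emph{$v$-complement}.

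An isolated vertex can be given a constant colour, so when we show that $\A(\Net)\neq0$ we assume that $G$ has an edge and has no isolated vertices.

\begin{observation}\label{obs:module}
Suppose that a nonzero vector space $M$ is an $e$-space for every edge~$e$, and that for each vertex $v$ all edges at $v$ induce the same $v$-space structure. Then $\A(\Net)\ne0$.
\end{observation}

\begin{proof}
The projections onto the summands $M[v=a]$ satisfy the defining relations.
\end{proof}

\subsection{Graph Theory}

The following known results are needed only for our examples. Eigenvalues are those of the adjacency matrix.

\begin{lemma}[\cite{Lovasz79}]\label{lem:hoffman}
If $G$ is $d$-regular with $d\ge1$ and has least eigenvalue $-\lambda$, then $\tbar(G)\ge1+d/\lambda$.
\end{lemma}

\begin{lemma}[\cite{LPS88}]\label{lem:lps}
Let $p<q$ be primes congruent to $1$ modulo $4$ such that $p$ is a square modulo~$q$. There is a $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$ and least eigenvalue at least $-2\sqrt p$.
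\end{lemma}

\begin{lemma}\label{lem:random}
Fix $d\ge3$ and $\varepsilon>0$. The following hold asymptotically almost surely.
\begin{enumerate}
\item The least eigenvalue of a random $d$-regular graph is at least $-2\sqrt{d-1}-\varepsilon$~\cite{Friedman08}.
\item In a random $d$-regular graph, and in $G(n,d/n)$, every set $U$ of at most $25$ vertices spans at most $|U|$ edges.
\end{enumerate}
\end{lemma}

The second statement is a standard first moment bound. It is also a special case of the sparsity lemma in~\cite{CdRNPR23}, which goes back to~\cite{Razborov17}.

\section{Constructing Representations: The General Framework}\label{sec:framework}

Fix a network on~$G$. The next definition describes a partial representation.

\begin{definition}[Stage]
A \emph{stage} consists of a finite-dimensional vector space
\begin{equation}\label{eq:stage}
W=U\oplus\bigoplus_{v\in V}N_v\oplus\bigoplus_{e\in E}N_e,
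\end{equation}
a $v$-space structure on $W_v=U\oplus N_v$ for each vertex~$v$, and an $e$-space structure on $W_e=U\oplus N_u\oplus N_v\oplus N_e$ for each edge $e=uv$. We require $W_v$ to be a $v$-subspace of $W_e$ whenever $v\in e$.
\end{definition}

In the \emph{initial stage}, $N_{e_0}=\F$ for one edge $e_0$, concentrated in any one pair of $R_{e_0}$, and all other summands in~\eqref{eq:stage} are zero.

Given a stage, put $D_v=\sum_{e\ni v}W_e$. For each neighbour $u$ of $v$, choose a $v$-complement $Y_{vu}$ of $W_v$ in~$W_{vu}$. By~\eqref{eq:stage},
\begin{equation}\label{eq:star}
D_v=W_v\oplus\bigoplus_{u\in\Gamma(v)}Y_{vu}.
\end{equation}
Hence $D_v$ is a $v$-space, with $D_v[v=a]=\sum_{e\ni v}W_e[v=a]$. It is the part of $W$ on which the operators of $v$ are already defined.

To define these operators on all of $W$, we specify the subspace $K_{v,a}\subseteq W$ that $e_{v,a}$ is to annihilate.

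\begin{definition}[Admissible family]
Subspaces $K_{v,a}\subseteq W$, for $v\in V$ and $a\in L_v$, are \emph{admissible} if they satisfy three conditions.
\begin{enumerate}
\item[(K1)] $D_v[v=b]\subseteq K_{v,a}$ whenever $a\ne b$.
\item[(K2)] $\bigcap_{a\in L_v}K_{v,a}=0$ for every vertex~$v$.
\item[(K3)] Let $yz$ be an edge, and let $(\xi_a)_{a\in L_y}$ and $(\eta_c)_{c\in L_z}$ be vectors in $W$ with $\xi_a-\eta_c\in K_{y,a}+K_{z,c}$ for all $(a,c)\in R_{yz}$. Then some $w\in W$ satisfies $\xi_a-w\in K_{y,a}$ for all $a$ and $\eta_c-w\in K_{z,c}$ for all~$c$.
\end{enumerate}
\end{definition}

\begin{lemma}[Extension lemma]\label{lem:extension}
Given a stage and an admissible family, there is a stage with $U'=W$ and
\[
W'_y=\bigoplus_{a\in L_y}W/K_{y,a},\qquad W'_{yz}=\bigoplus_{(a,c)\in R_{yz}}W/(K_{y,a}+K_{z,c}),
\]
decomposed as displayed. The inclusions $W\subseteq W'_y\subseteq W'_{yz}$ are
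\[
w\mapsto(w+K_{y,a})_a\quad\text{and}\quad(\xi_a+K_{y,a})_a\mapsto(\xi_a+K_{y,a}+K_{z,c})_{(a,c)}.
\]
Moreover, $W_e$ is an $e$-subspace of $W'_e$ for every edge~$e$.
\end{lemma}

\begin{proof}
The first map is injective by (K2). Suppose that the second map sends $(\xi_a+K_{y,a})_a$ to zero. Apply (K3) with all $\eta_c=0$. The resulting $w$ lies in every $K_{z,c}$, so $w=0$ by (K2), and thus $\xi_a\in K_{y,a}$ for all~$a$. The second map is therefore injective, and it makes $W'_y$ a $y$-subspace of~$W'_{yz}$. The two embeddings of $W$ in $W'_{yz}$, through $W'_y$ and through $W'_z$, coincide. Condition (K3) says that $W'_y\cap W'_z=W$ inside~$W'_{yz}$.

Choose a complement $N'_y$ of $W$ in $W'_y$ and a complement $N'_{yz}$ of $W'_y+W'_z$ in $W'_{yz}$. Then $W'_{yz}=W\oplus N'_y\oplus N'_z\oplus N'_{yz}$. Taking $W'$ to be the external direct sum of $W$ and all the spaces $N'_v$ and $N'_e$ gives a stage.

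Finally, let $w\in W_{yz}[y=a,z=c]$. By (K1), $w$ lies in $K_{y,a'}+K_{z,c'}$ for every pair $(a',c')\ne(a,c)$. Hence its image lies in $W'_{yz}[y=a,z=c]$.
\end{proof}

We call the stage in Lemma~\ref{lem:extension} a \emph{successor} of the given one.

\begin{lemma}\label{lem:limit}
If there is an infinite sequence of stages that starts with the initial stage and in which each later stage is a successor of the one before, then $\A(\Net)\ne0$.
\end{lemma}

\begin{proof}
Index the stages by $t$, and let $M=\bigcup_tW^{(t)}$, which is nonzero. For $v\in e$ we have
\[
W_e^{(t)}\subseteq W^{(t)}\subseteq W_v^{(t+1)}\subseteq W_e^{(t+1)}.
\]
So $M$ is the increasing union of the $e$-spaces $W^{(t)}_e$ and is itself an $e$-space. Both $W_e^{(t)}$ and $W_v^{(t+1)}$ are $v$-subspaces of $W_e^{(t+1)}$, and therefore
\[
W_e^{(t)}[v=a]\subseteq W_v^{(t+1)}[v=a]\subseteq W_e^{(t+1)}[v=a].
\]
It follows that $M[v=a]=\bigcup_tW_v^{(t)}[v=a]$, which does not depend on~$e$. Now apply Observation~\ref{obs:module}.
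\end{proof}

\section{A Basis Adapted to a Tree}\label{sec:basis}

It remains to find admissible families. Throughout this section we fix a stage and an edge $e=yz$.

\begin{definition}
A set $T\subseteq V$ is \emph{tree-like around $e$} if it contains $y$ and $z$, induces a connected graph, and the edges with at least one end in $T$ form a tree~$T^+$. For $v\in T$, write $r_{v\to y}(b)$ for $r_P(b)$, where $P$ is the path from $v$ to $y$ in~$T^+$. For $a\in L_y$, define
\[
K^T_{y,a}=\sum_{v\in T}\ \sum_{b\,:\,a\notin r_{v\to y}(b)}D_v[v=b].
\]
Define $r_{v\to z}(b)$ and $K^T_{z,c}$ in the same way.
\end{definition}

Thus $K^T_{y,a}$ is spanned by the vectors on which some vertex of $T$ has a colour that excludes the colour $a$ at~$y$.

Let $T$ be tree-like around~$e$. Put $e(y)=e(z)=e$, and for any other $v\in T$ let $e(v)$ be the first edge on the path from $v$ to $e$ in~$T^+$. For each $v\in T$, choose a $v$-complement $X_v$ of $W_{e(v)}$ in~$D_v$.

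\begin{lemma}\label{lem:direct}
We have $\sum_{v\in T}D_v=W_e\oplus\bigoplus_{v\in T}X_v$.
\end{lemma}

\begin{proof}
List $T$ in order of nondecreasing distance from $e$ in~$T^+$. Fix $v\in T$, and let $Q$ be the sum of $W_e$ and the spaces $D_u$ for all $u$ listed before~$v$. Let $T'$ be the subtree of $T^+$ formed by $e$ and the edges at these earlier vertices. In terms of~\eqref{eq:stage}, $Q$ is the sum of $U$ and the summands indexed by the vertices and edges of~$T'$. Likewise, $D_v$ is the sum of $U$ and the summands indexed by the vertices and edges of the star at~$v$. Since $T^+$ is a tree, these two subtrees have in common exactly the edge $e(v)$ and its two ends. Hence $Q\cap D_v=W_{e(v)}$ and $Q+D_v=Q\oplus X_v$. The lemma follows by induction.
\end{proof}

By Lemma~\ref{lem:direct}, we can choose a basis $\B$ of $W$ that contains bases of all the spaces $W_e[y=a,z=c]$ and $X_v[v=b]$. To each $\beta\in\B$ we assign two nonempty sets of colours:
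\[
\bigl(S_y(\beta),S_z(\beta)\bigr)=
\begin{cases}
(\{a\},\{c\}) & \text{if }\beta\in W_e[y=a,z=c],\\
(r_{v\to y}(b),\,r_{v\to z}(b)) & \text{if }\beta\in X_v[v=b],\\
(L_y,L_z) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}[Basis lemma]\label{lem:basis}
For all $a\in L_y$ and $c\in L_z$,
\[
K^T_{y,a}=\spn\{\beta\in\B:a\notin S_y(\beta)\},\qquad K^T_{z,c}=\spn\{\beta\in\B:c\notin S_z(\beta)\}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat~$y$. Let $K$ be the span on the right-hand side. Each basis vector that spans $K$ lies in one of the summands defining $K^T_{y,a}$, so $K\subseteq K^T_{y,a}$.

For the converse, suppose that $a\notin r_{v\to y}(b)$. We show that $D_v[v=b]\subseteq K$ by induction on the distance from $v$ to $y$ in~$T^+$. We have
\[
D_v[v=b]=X_v[v=b]+W_{e(v)}[v=b],
\]
and the first term lies in $K$ by definition. If $v=y$, then $b\ne a$ and the second term also lies in $K$ by definition. Otherwise $e(v)=vu$, where $u\in T$ is the next vertex on the path to~$y$. The second term is then contained in the sum of the spaces $D_u[u=b']$ with $(b,b')\in R_{vu}$. For each such $b'$ we have $r_{u\to y}(b')\subseteq r_{v\to y}(b)$, so these spaces lie in $K$ by the inductive hypothesis.
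\end{proof}

\begin{lemma}[Gluing lemma]\label{lem:gluing}
If the network is connected, then the subspaces $K^T_{y,a}$ and $K^T_{z,c}$ satisfy \textup{(K2)} at $y$ and $z$, and \textup{(K3)} at the edge~$yz$.
\end{lemma}

\begin{proof}
Condition (K2) follows from Lemma~\ref{lem:basis}, because the sets $S_y(\beta)$ and $S_z(\beta)$ are nonempty.

For $\beta\in\B$, consider the bipartite graph with sides $S_y(\beta)$ and $S_z(\beta)$ whose edges are the pairs in~$R_{yz}$. We claim that it is connected. If $\beta\in W_e$, it is a single edge. In every other case, after possibly exchanging $y$ and $z$, the set $S_y(\beta)$ is $L_y$ or has the form $r_P(b)$, and $S_z(\beta)$ consists of all colours related to a member of $S_y(\beta)$. The claim then follows from Definition~\ref{def:mixing}.

Let $\xi_a$ and $\eta_c$ be as in (K3). If $(a,c)$ is an edge of the graph for~$\beta$, then by Lemma~\ref{lem:basis} every vector in $K^T_{y,a}+K^T_{z,c}$ has $\beta$-coordinate zero. Hence $\xi_a$ and $\eta_c$ have the same $\beta$-coordinate. As the graph is connected, this coordinate takes a single value $w_\beta$ for all $a\in S_y(\beta)$ and $c\in S_z(\beta)$. By Lemma~\ref{lem:basis} again, the vector $w=\sum_\beta w_\beta\beta$ has the required property.
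\end{proof}

\section{Three Colours for Girth Six and for Sparse Random Graphs}\label{sec:main}

We first state the theorem for general networks and derive its consequences. Its proof is in Section~\ref{sec:mainproof}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Net$ be a connected $\rho$-mixing network on a graph of girth at least $2\rho+2$. Then $\A(\Net)\ne0$.
\end{theorem}

\begin{corollary}\label{cor:cycles}
If $H$ contains a cycle of length $2\ell+1$ and $G$ has girth at least $4\ell+2$, then $\Alc(G,H)\ne0$.
\end{corollary}

\begin{proof}
We may send the generators for colours outside the cycle to zero, so assume that $H$ is the cycle on $\mathbb Z/(2\ell+1)$. For a path $P$ of length $j$ we have $r_P(b)=\{b-j,b-j+2,\dots,b+j\}$. For $j=2\ell$ this is the set of all colours, so the network is $2\ell$-mixing. Consecutive members of such a progression have a common neighbour in~$H$, so the network is connected. Apply Theorem~\ref{thm:main}.
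\end{proof}

The case $\ell=1$ is the first part of Theorem~\ref{thm:girth}. To allow some short cycles, we treat each of them as a single vertex with a larger set of colours.

\begin{corollary}\label{cor:partition}
Suppose that $V$ is partitioned into parts that induce $3$-colourable graphs, and that any two parts are joined by at most one edge. If the resulting graph on the parts has girth at least~$6$, then $\clc^\F(G)\le3$.
\end{corollary}

\begin{proof}
We define a network on the graph of parts. Let $L_P$ be the set of proper $3$-colourings of the part~$P$. If the edge $uv$ joins $u\in P$ to $v\in Q$, let $R_{PQ}=\{(\alpha,\alpha'):\alpha(u)\ne\alpha'(v)\}$.

Each $L_Q$ is closed under permuting the three colours. Given $v,v'\in Q$, possibly equal, and colours $i,i'$, we can therefore find a member of $L_Q$ that avoids $i$ at $v$ and avoids $i'$ at~$v'$. Indeed, take any member. If it gives $v$ and $v'$ the same colour, move that colour outside $\{i,i'\}$. Otherwise move the colour of $v$ to some $j\ne i$ and the colour of $v'$ to a colour outside $\{j,i'\}$. This shows that the network is $2$-mixing, and the case $v=v'$ shows that it is connected.

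By Theorem~\ref{thm:main}, the algebra of this network is nonzero. For $v\in P$, let $e_{v,i}$ be the sum of the generators $e_{P,\alpha}$ with $\alpha(v)=i$. These elements satisfy the relations of $\Alc(G,K_3)$.
\end{proof}

\begin{corollary}\label{cor:sparse}
If every set $U$ of at most $25$ vertices of $G$ spans at most $|U|$ edges, then $\clc^\F(G)\le3$. In particular, for fixed $d\ge3$ this bound holds asymptotically almost surely for random $d$-regular graphs and for $G(n,d/n)$.
\end{corollary}

\begin{proof}
Call a cycle short if its length is at most~$5$. By the hypothesis, short cycles are induced and pairwise vertex-disjoint. Take their vertex sets as parts, and make every other vertex a part of its own.

Suppose that the multigraph on the parts has a cycle of length between $2$ and~$5$. The union $U$ of its parts has at most $25$ vertices, and it spans at least $|U|+s$ edges, where $s$ of these parts are short cycles. Hence $s=0$. But then $U$ is the vertex set of a short cycle and would have been a part itself. This contradiction shows that Corollary~\ref{cor:partition} applies. The statement about random graphs follows from Lemma~\ref{lem:random}.
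\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Let $p\equiv1\pmod4$ be a prime. By Linnik's theorem~\cite{Linnik44}, there is a prime $q\equiv1\pmod{4p^3}$ with $q\le p^{O(1)}$. Then $q>p^3$, and $p$ is a square modulo $q$ by quadratic reciprocity. The graph $G$ from Lemma~\ref{lem:lps} has girth at least~$6$, has $p^{O(1)}$ vertices and is not bipartite. Thus $\clc(G)=3$, while $\tbar(G)>\sqrt p/2$ by Lemma~\ref{lem:hoffman}. This gives the infinite family.

For $d\ge15$ we have $d>4\sqrt{d-1}$. By Lemmas~\ref{lem:hoffman} and~\ref{lem:random}, a random $d$-regular graph asymptotically almost surely has $\tbar(G)>3$, and in particular is not bipartite. Corollary~\ref{cor:sparse} then gives $\clc(G)=3$.
\end{proof}

\subsection{Proof of Main Theorem}\label{sec:mainproof}

By Lemmas~\ref{lem:extension} and~\ref{lem:limit}, it suffices to find an admissible family for an arbitrary stage. Two vertices $v$ and $y$ at distance less than $\rho$ are joined by a unique shortest path $P(v,y)$. Put
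\[
K_{y,a}=\sum_{v\,:\,\dist(v,y)<\rho}\ \ \sum_{b\,:\,a\notin r_{P(v,y)}(b)}D_v[v=b].
\]
The terms with $v=y$ give (K1).

Fix an edge $e=yz$, and let $T$ be the set of vertices at distance less than $\rho$ from $y$ or from~$z$. We check that $T$ is tree-like around~$e$. It induces a connected graph. Grow a breadth-first tree from $e$ to depth~$\rho$. An edge that has an end in $T$ and is not in this tree would close a cycle of length at most $(\rho-1)+\rho+2=2\rho+1$, which is less than the girth. So $T^+$ is this tree.

If $\dist(v,y)<\rho$, then $P(v,y)$ lies in $T$ and is the path from $v$ to $y$ in~$T^+$. For every other $v\in T$, the path from $v$ to $y$ in $T^+$ has length exactly~$\rho$. Since the network is $\rho$-mixing, such a vertex contributes nothing to $K^T_{y,a}$. Hence $K_{y,a}=K^T_{y,a}$, and similarly $K_{z,c}=K^T_{z,c}$. Lemma~\ref{lem:gluing} now gives (K2) and (K3). \qed

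\section{Graphs of Girth Five and Four}\label{sec:small}

\subsection{Five Colours for Girth Five}

We prove the second part of Theorem~\ref{thm:girth}. Let $G$ have girth at least~$5$, and consider the network of $\Alc(G,K_5)$, which is connected. At every stage we use the family
\begin{equation}\label{eq:Kfive}
K_{y,a}=\sum_{b\ne a}D_y[y=b]+\sum_{v\in\Gamma(y)}D_v[v=a].
\end{equation}
It satisfies (K1). The set $\Gamma[y]$ is tree-like around every edge at~$y$, and $K_{y,a}=K^{\Gamma[y]}_{y,a}$, so (K2) holds by Lemma~\ref{lem:gluing}.

The difficulty is (K3). If a pentagon passes through~$yz$, then the summand $N_u$ of its opposite vertex can be reached from both $y$ and~$z$. We control this overlap with an invariant. For an edge $uv$ and a set $C\subseteq[5]$, put
\[
Z_u(v,C)=W_u\cap\Bigl(W_v+\sum_{c\in C}W_{uv}[v=c]\Bigr).
\]
A stage is \emph{separated} if $Z_u(v,C)\cap Z_u(v',C')\subseteq U$ whenever $v$ and $v'$ are distinct neighbours of $u$ and $|C|,|C'|\le2$. The initial stage is separated, since all its spaces $W_u$ are zero. By Lemma~\ref{lem:limit}, it is enough to prove the following.

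\begin{lemma}\label{lem:five}
For a separated stage, the family~\eqref{eq:Kfive} is admissible and the resulting successor is separated.
\end{lemma}

Fix a separated stage and an edge~$yz$. The set $\{y,z\}$ is tree-like around~$yz$. Write $K^0$ for $K^{\{y,z\}}$ and put $Q=D_y+D_z$, so that $K^0_{y,a}$ and $K^0_{z,c}$ lie in~$Q$. With the spaces $Y_{vu}$ from~\eqref{eq:star}, define
\[
\Lambda_a=\sum_{v\in\Gamma(y)\setminus\{z\}}\ \sum_{u\in\Gamma(v)\setminus\{y\}}Y_{vu}[v=a],\qquad
\Lambda'_c=\sum_{v\in\Gamma(z)\setminus\{y\}}\ \sum_{u\in\Gamma(v)\setminus\{z\}}Y_{vu}[v=c].
\]
For $v\in\Gamma(y)$ we have $W_{vy}[v=a]\subseteq\sum_{b\ne a}D_y[y=b]$, and likewise at~$z$. Therefore
\begin{equation}\label{eq:split}
K_{y,a}=K^0_{y,a}+\Lambda_a,\qquad K_{z,c}=K^0_{z,c}+\Lambda'_c.
\end{equation}

\begin{claim}\label{cl:direct}
If $a\ne a'$ and $c\ne c'$, then the sum $Q+\Lambda_a+\Lambda_{a'}+\Lambda'_c+\Lambda'_{c'}$ is direct.
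\end{claim}

\begin{proof}
Put $C_v=\{a,a'\}$ for $v\in\Gamma(y)\setminus\{z\}$ and $C_v=\{c,c'\}$ for $v\in\Gamma(z)\setminus\{y\}$. These two sets of vertices are disjoint. Suppose that $q+\sum_{(v,u)}x_{vu}=0$, where $q\in Q$, the pairs $(v,u)$ are those in the definitions of $\Lambda$ and $\Lambda'$, and $x_{vu}\in\sum_{b\in C_v}Y_{vu}[v=b]$. It suffices to show that every $x_{vu}$ is zero.

As $G$ has no triangle or $4$-cycle, each such $u$ lies outside $\Gamma[y]\cup\Gamma[z]$. Hence $x_{vu}$ is the only term that can have a component in~$N_{vu}$, and that component vanishes. So $x_{vu}\in W_v+n_{vu}$ for some $n_{vu}\in N_u$, and then $n_{vu}\in Z_u(v,C_v)$.

The vertex $u$ has at most one neighbour in $\Gamma(y)$ and at most one in $\Gamma(z)$. Comparing components in $N_u$ thus gives either $n_{vu}=0$ or $n_{vu}=-n_{v'u}$ for a second neighbour $v'$ of~$u$. In the latter case separation gives $n_{vu}\in U\cap N_u=0$. In both cases $x_{vu}\in W_v\cap Y_{vu}=0$.
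\end{proof}

\begin{claim}\label{cl:reduce}
Let $J\subseteq[5]$ have size at least~$3$. Suppose that vectors $(\xi_a)_{a\in[5]}$ and $(\eta_c)_{c\in J}$ in $W$ satisfy $\xi_a-\eta_c\in K_{y,a}+K_{z,c}$ whenever $a\ne c$. Then there are $w\in W$ and $\tilde\xi_a,\tilde\eta_c\in Q$ such that
\[
\xi_a-w-\tilde\xi_a\in K_{y,a},\qquad \eta_c-w-\tilde\eta_c\in K_{z,c},\qquad \tilde\xi_a-\tilde\eta_c\in K^0_{y,a}+K^0_{z,c}\quad(a\ne c).
\]
\end{claim}

\begin{proof}
Using~\eqref{eq:split}, write $\xi_a-\eta_c=\kappa_{ac}+\lambda_{ac}+\lambda'_{ac}$ with $\kappa_{ac}\in K^0_{y,a}+K^0_{z,c}$, $\lambda_{ac}\in\Lambda_a$ and $\lambda'_{ac}\in\Lambda'_c$. Let $a,a',c,c'$ be four distinct colours with $c,c'\in J$. The alternating sum of the left-hand sides for $(a,c)$, $(a,c')$, $(a',c')$ and $(a',c)$ is zero. By Claim~\ref{cl:direct},
\begin{equation}\label{eq:square}
\lambda_{ac}=\lambda_{ac'}\qquad\text{and}\qquad\lambda'_{ac}=\lambda'_{a'c}.
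\end{equation}
Given $a$, $c$ and $c'$, a fourth colour $a'$ always exists. So $\lambda_{ac}=\lambda_a$ depends only on~$a$. If $|J|\ge4$, then given $a$, $a'$ and $c$ a fourth colour $c'\in J$ exists as well. If $|J|=3$, it exists provided that $a'\notin J$, and we can compare every $a$ with one fixed such~$a'$. In both cases $\lambda'_{ac}=\lambda'_c$ depends only on~$c$.

We now have $(\xi_a-\lambda_a)-(\eta_c+\lambda'_c)=\kappa_{ac}\in Q$ whenever $a\ne c$. These pairs $(a,c)$ form a connected bipartite graph on the sides $[5]$ and~$J$. Hence all the vectors $\xi_a-\lambda_a$ and $\eta_c+\lambda'_c$ are congruent modulo~$Q$. Let $w$ be one of them, and put $\tilde\xi_a=\xi_a-\lambda_a-w$ and $\tilde\eta_c=\eta_c+\lambda'_c-w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
To verify (K3), apply Claim~\ref{cl:reduce} with $J=[5]$. Lemma~\ref{lem:gluing} for the set $\{y,z\}$ gives $w^0\in W$ with $\tilde\xi_a-w^0\in K^0_{y,a}$ and $\tilde\eta_c-w^0\in K^0_{z,c}$ for all $a$ and~$c$. Then $w+w^0$ is the required vector. So the family is admissible.

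We use primes for the successor. Let $x=(\xi_a+K_{y,a})_a$ lie in $Z'_y(z,C)$, where $|C|\le2$. Then some $(\eta_c+K_{z,c})_c\in W'_z$ agrees with $x$ in every summand $(a,c)$ of $W'_{yz}$ with $c\notin C$. Claim~\ref{cl:reduce} with $J=[5]\setminus C$ shows that the representatives of $x$ can be chosen in the form
\begin{equation}\label{eq:representatives}
\xi_a=w+\tilde\xi_a,\qquad w\in W,\quad\tilde\xi_a\in D_y+D_z.
\end{equation}

Take a basis $\B$ as in Section~\ref{sec:basis} for $T=\Gamma[y]$ and any one edge at~$y$. By Lemma~\ref{lem:basis}, an element of $W'_y$ is the same thing as a family of functions $S_y(\beta)\to\F$, one for each $\beta\in\B$, where the value at $a$ is the $\beta$-coordinate of~$\xi_a$. The element lies in $W$ exactly when all these functions are constant. Now $D_y+D_z=D_y\oplus X_z$ is spanned by members of~$\B$, and $S_y(\beta)$ is a singleton for $\beta\in D_y$. By~\eqref{eq:representatives}, the functions of $x$ are constant for all $\beta\notin X_z$. If also $x\in Z'_y(z',C')$ for another neighbour $z'$ and $|C'|\le 2$, then they are constant for all $\beta\notin X_{z'}$ too. Since $X_z\cap X_{z'}=0$, we get $x\in W=U'$. So the successor is separated.
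\end{proof}

\subsection{A Lower Bound for Triangle-Free Graphs}

Finally we prove the third part of Theorem~\ref{thm:girth}. The graphs are finite versions of Borsuk graphs~\cite{EH67}, as in~\cite{KS15}. The proof checks that Fan's parity argument~\cite{Fan52} uses only commutation along edges.

Let $\F$ have characteristic~$2$, and fix $m\ge1$. Let $\nu$ be the antipodal map of the unit sphere $S^m$. By repeatedly subdividing the cross-polytope, we obtain a $\nu$-invariant triangulation $\Sigma$ of $S^m$ whose edges have length less than $2/3$ and in which the hemispheres
\[
H_j=\{x\in S^m:x_{j+1}\ge0,\ x_{j+2}=\dots=x_{m+1}=0\},\qquad0\le j\le m,
\]
are subcomplexes. Let $V$ contain one vertex from each antipodal pair, and join $u,v\in V$ when $u$ and $-v$ span an edge of~$\Sigma$. The resulting graph $G$ is triangle-free, since a triangle $uvw$ would give $2u=(u+v)-(v+w)+(w+u)$ a norm less than~$2$. We show that $\Alc(G,K_k)=0$ for $k\le m$.

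Every simplex $\sigma$ of $\Sigma$ has vertex set $A\cup\nu B$, where $A,B\subseteq V$ are disjoint and every vertex of $A$ is adjacent in $G$ to every vertex of~$B$. Fix a linear order on~$V$. For $\gamma\colon A\cup B\to[k]$, put
\[
e(\sigma,\gamma)=\prod_{u\in A}e_{u,\gamma(u)}\prod_{v\in B}e_{v,\gamma(v)},
\]
with each product taken in that order. The factors from $A$ commute with those from~$B$. Hence $e(\nu\sigma,\gamma)=e(\sigma,\gamma)$, and $e(\sigma,\gamma)=0$ if $\gamma(A)$ meets $\gamma(B)$. Summing $e(\sigma,\gamma)$ over the colour of one vertex gives the corresponding element for the facet without that vertex.

Let $\varphi(\sigma,\gamma)=1$ if $\gamma$ is injective and the vertices, listed by increasing colour, alternate between $A$ and $B$ starting with~$A$. Otherwise let $\varphi(\sigma,\gamma)=0$. If $\sigma$ has at least two vertices and $\gamma(A)\cap\gamma(B)=\emptyset$, then
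\begin{equation}\label{eq:fan}
\varphi(\sigma,\gamma)+\varphi(\nu\sigma,\gamma)\equiv\sum_{\tau\text{ facet of }\sigma}\varphi(\tau,\gamma|_\tau)\pmod2.
\end{equation}
Indeed, if $\gamma$ is injective and the list alternates, both sides equal~$1$. Otherwise the left side is zero, and two vertices on the same side either have equal colours or are consecutive in the list. Only the two facets that omit one of them can contribute to the right side, and they contribute equally.

Define $f(\sigma)=\sum_\gamma\varphi(\sigma,\gamma)e(\sigma,\gamma)$, and extend $f$ additively to chains modulo~$2$. Multiplying~\eqref{eq:fan} by $e(\sigma,\gamma)$ and summing over $\gamma$ gives $f(\sigma+\nu\sigma)=f(\partial\sigma)$. Let $h_j$ be the sum of the $j$-simplices in~$H_j$. Then $\partial h_j=h_{j-1}+\nu h_{j-1}$ for $j\ge1$, and so
\[
f(h_m+\nu h_m)=f(h_{m-1}+\nu h_{m-1})=\dots=f(h_0+\nu h_0)=1.
\]
The last equality holds because $h_0$ is a single vertex and $\sum_ie_{v,i}=1$. If $k\le m$, no colouring of $m+1$ vertices is injective, and the left-hand side is zero. Thus $1=0$ in $\Alc(G,K_k)$, and $\clc^\F(G)>m$. \qed

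\section{Concluding Remarks}\label{sec:conclusion}

Commutation along edges is enough to make cliques an obstruction to colouring, but it does not recover the Lov\'asz bound or any unbounded function of it. Two questions about girth remain. We do not know whether three colours suffice at girth five. We also do not know whether $\clc^\F$ is bounded on triangle-free graphs when $\F$ has characteristic zero, since our lower bound is a parity argument. A natural intermediate case is that of graphs that exclude a fixed complete bipartite subgraph.

Our representations are infinite-dimensional. By the fractional Haemers bound~\cite{BC19}, a nonzero finite-dimensional representation of $\Alc(G,K_3)$ over any field would show that the complement of $G$ has Shannon capacity at most~$3$. It would be interesting to know whether such representations exist for random regular graphs of large degree.

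\end{document}
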